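\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Antisymmetry of the $N$-electron state from field amplitudes of fixed intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cetto, de la Pe\~{n}a and Vald\'{e}s-Hern\'{a}ndez traced the antisymmetry of a two-electron state to an antiphase coupling to common vacuum modes. We first determine the reach of this mechanism. For $N$ electrons, products of field phases give the antisymmetric state a weight of at most $N^{N}/(N!)^{2}$. The bound is attained, is below unity for $N\geq3$, and holds also for a quantized field. We then let the amplitudes be operators, with no prescribed commutation rule. We require that one pair of levels have a definite two-particle state, that transitions preserve the admissible states, and that one level have a fixed intensity for every orientation of the axes. For any half-integer spin and any $N$, these conditions imply total antisymmetry and the exclusion principle. No symmetrization postulate or rule linking exchange to rotation is used. For the electron the conclusion survives deviations of $25\%$ from fixed intensity. The same conditions admit symmetric states if and only if the spin is an integer.
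\end{abstract}

\section{Introduction}

Can the phases of a common field make the state of three or more electrons antisymmetric? Can the spin fix the sign of an exchange if nothing is said about how the exchange is performed? Both questions arise from the proposal of Cetto, de la Pe\~{n}a and Vald\'{e}s-Hern\'{a}ndez \cite{CPV}, made within linear stochastic electrodynamics (\textsc{lsed}). There the relative coefficient $\lambda$ of the two terms of a bipartite state is a product of amplitudes of the zero-point field (\textsc{zpf}). The value $\lambda=-1$ is obtained by requiring the state vector to be invariant under an exchange in which both internal spin angles turn in the same sense. The derivation covers two electrons in different levels; the extension to more electrons is only sketched.

Nonrelativistic quantum mechanics alone does not connect spin with statistics \cite{Allen}, so every derivation needs further premises. The same-sense rule comes from Jabs \cite{Jabs}, who applied it to any spin and any number of particles, but took it as a postulate. Berry and Robbins \cite{BR} obtained the sign from a transported spin basis, and later found alternative bases that give the wrong sign. Shaji and Sudarshan \cite{SS}, and recently Gates \cite{Gates}, use first-order field actions to decide between commuting and anticommuting fields, these being the options admitted at the outset. Goyal \cite{Goyal} and Mekonnen, Galley and M\"{u}ller \cite{MGM} derive the restriction to Bose and Fermi statistics, without relating the choice to the spin.

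Here we obtain both the restriction and, for half-integer spin, the sign, from conditions on the field amplitudes. We begin by showing that the mechanism of Ref.~\cite{CPV} cannot be extended with commuting phases, and find exactly how close it can come. We then drop commutativity, and keep from \textsc{lsed} the product form of the coefficients, the definite value of $\lambda$, and the fixed intensity of the amplitudes. The second property is needed for only one pair of levels, and the third for only one level. We add that the amplitudes carry no particle label, that transitions lead to admissible states, and that the intensity does not depend on the choice of axes. Antisymmetry follows for every $N$ and every half-integer spin, together with the exclusion of double occupancy. The sign is fixed by the simple connectedness of the spin rotation group. Finally, for the electron we weaken the intensity condition to an inequality.

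The \textsc{lsed} framework is presented in Refs.~\cite{book,VPC}, and a later account of the programme is given in Ref.~\cite{CP22}. What we take from it is stated below as a premise, so the derivations do not depend on the rest of that theory.

\section{Reach of the antiphase coupling\label{reach}}

By a level we mean a stationary one-particle state $|\alpha\rangle$, spin included. In Ref.~\cite{CPV} two particles in levels $\alpha\neq\beta$ are described by
\begin{equation}
\tfrac{1}{\sqrt{2}}\big(|\alpha\beta\rangle+\lambda|\beta\alpha\rangle\big),\qquad
\lambda=\big(e^{i\zeta_{\alpha\beta}}\big)_{1}\big(e^{i\zeta_{\beta\alpha}}\big)_{2},
\label{two}
\end{equation}
where the subscripts label the particles and the \textsc{zpf} phases obey the chain rule $\zeta_{\alpha\beta}=\zeta_{\alpha}-\zeta_{\beta}$. With $a_{j\alpha}=(e^{-i\zeta_{\alpha}})_{j}$, the vector (\ref{two}) is proportional to $a_{1\alpha}a_{2\beta}|\alpha\beta\rangle+a_{1\beta}a_{2\alpha}|\beta\alpha\rangle$. Each particle thus contributes one amplitude to each term. The direct extension to $N$ particles in $N$ different levels, numbered $1,\dots,N$, is
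\begin{equation}
\Phi=\frac{1}{\sqrt{N!}}\sum_{\pi}a_{1\pi(1)}\cdots a_{N\pi(N)}\,\Omega\otimes|\pi(1)\dots\pi(N)\rangle ,
\label{Phi}
\end{equation}
with $\pi$ running over all permutations.

Here $\Omega$ is a unit vector in a Hilbert space $\mathcal{K}$ that describes the field. For a classical field, $\mathcal{K}$ consists of the square-integrable functions of the realization, $\Omega=1$, and the $a_{j\alpha}$ are phases with any joint distribution. To cover a quantized field in any state, we assume only that the $a_{j\alpha}$ are unitary operators and that those of \emph{different} particles commute. Projecting (\ref{Phi}) on the normalized Slater determinant gives the weight of the antisymmetric state,
\begin{equation}
w_{N}=\frac{\Vert\Delta\Omega\Vert^{2}}{(N!)^{2}},\qquad
\Delta=\sum_{\pi}\sgn(\pi)\,a_{1\pi(1)}\cdots a_{N\pi(N)}.
\label{w}
\end{equation}

To bound $\Delta$ we introduce auxiliary fermion operators $c_{1},\dots,c_{N}$ with vacuum $|0\rangle$, and set $Z_{\alpha}=\sum_{j}c_{j}^{\dagger}\otimes a_{j\alpha}$. For a fixed $\alpha$, the $a_{j\alpha}$ and their adjoints all commute. Hence
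\begin{equation}
Z_{\alpha}^{\dagger}Z_{\alpha}+Z_{\alpha}Z_{\alpha}^{\dagger}
=\sum_{j,k}\big(c_{j}c_{k}^{\dagger}+c_{k}^{\dagger}c_{j}\big)\otimes a_{j\alpha}^{\dagger}a_{k\alpha}=N,
\end{equation}
so that $\Vert Z_{\alpha}\Vert\leq\sqrt{N}$. In the product $Z_{1}\cdots Z_{N}$ only the terms with $N$ different particle indices survive. In each of these the amplitudes can be reordered freely, while reordering the $c_{j}^{\dagger}$ produces the sign of the permutation. Therefore
\begin{equation}
Z_{1}\cdots Z_{N}\big(|0\rangle\otimes\Omega\big)=c_{1}^{\dagger}\cdots c_{N}^{\dagger}|0\rangle\otimes\Delta\Omega .
\end{equation}
Taking norms and using (\ref{w}), we arrive at
\begin{equation}
w_{N}\leq\frac{N^{N}}{(N!)^{2}}.
\label{bound}
\end{equation}
Equality holds for the numerical phases $a_{j\alpha}=e^{2\pi ij\alpha/N}$, whose matrix has orthogonal rows of length $\sqrt{N}$.

For $N=2$ the bound is $1$, and these phases give the antiphase coupling of Ref.~\cite{CPV}. The bound is $3/4$ for $N=3$ and $4/9$ for $N=4$, and it decreases faster than exponentially. Thus \emph{unit-modulus amplitudes that commute from one particle to another cannot make the state (\ref{Phi}) antisymmetric for any $N\geq3$.} For numerical amplitudes, this impossibility is essentially the P\'{o}lya--Szeg\H{o} observation that a permanent cannot be turned into a determinant by attaching signs to its entries \cite{Polya}, and (\ref{bound}) is Hadamard's inequality \cite{Hadamard}. The operator form shows that entanglement in the field does not help.

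\section{Field amplitudes common to identical particles\label{common}}

If the product form is to be kept, Eq.~(\ref{bound}) directs us to amplitudes that need not commute. The order of the factors can then distinguish the terms of the state vector, and identical particles can share the same amplitudes.

We consider particles of spin $s$ in a central potential. Their orthonormal levels are grouped in finite multiplets. On each multiplet a rotation $R\in SU(2)$ acts through a continuous unitary representation $D(R)$, with $D(-R)=(-1)^{2s}D(R)$. Our premises are the following four.

(i) \emph{Product form.} To each level corresponds a bounded operator $a_{\alpha}$ on $\mathcal{K}$. A configuration $C$ of $N$ levels, repetitions allowed, is described by
\begin{equation}
\Psi_{C}=\sum a_{\alpha_{1}}\cdots a_{\alpha_{N}}\otimes|\alpha_{1}\dots\alpha_{N}\rangle ,
\label{Psi}
\end{equation}
summed over the distinct orderings of $C$. Particle state vectors are obtained by taking matrix elements of (\ref{Psi}) between vectors $\xi,\eta\in\mathcal{K}$. In particular, the space $W$ of admissible two-particle states consists of the finite linear combinations of the vectors
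\begin{equation}
\langle\xi,a_{\alpha}a_{\beta}\eta\rangle|\alpha\beta\rangle+\langle\xi,a_{\beta}a_{\alpha}\eta\rangle|\beta\alpha\rangle\quad(\alpha\neq\beta),\qquad
\langle\xi,a_{\alpha}^{2}\eta\rangle|\alpha\alpha\rangle .
\label{W}
\end{equation}
Scalar products are antilinear in their first argument.

(ii) \emph{One definite pair.} For at least one pair of levels $\alpha_{0}\neq\beta_{0}$, the state has the form (\ref{two}) with a nonrandom coefficient. That is,
\begin{equation}
a_{\beta_{0}}a_{\alpha_{0}}=\lambda\,a_{\alpha_{0}}a_{\beta_{0}}\neq0
\label{pair}
\end{equation}
for some complex number $\lambda$, whose value is not specified.

(iii) \emph{Closure under transitions.} A perturbation that acts alike on both particles induces the transition $\alpha\rightarrow\beta$ through
\begin{equation}
T_{\beta\alpha}=|\beta\rangle\langle\alpha|\otimes1+1\otimes|\beta\rangle\langle\alpha| .
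\end{equation}
We require $T_{\beta\alpha}$ and $T_{\alpha\beta}$ to map $W$ into itself, for a set of transitions that connects all levels.

(iv) \emph{One level of fixed intensity.} In the sum $\sum_{\beta}a_{\beta}\otimes|\beta\rangle$ over the multiplet of a level $\tau$, the coefficient of the rotated level $D(R)|\tau\rangle$ is
\begin{equation}
b(R)=\sum_{\beta}D_{\beta\tau}(R)^{\ast}a_{\beta},\qquad b(-R)=(-1)^{2s}b(R).
\label{b}
\end{equation}
For at least one level $\tau$, and some constants $\mu,\nu\geq0$, we require
\begin{equation}
\mu\,b(R)^{\dagger}b(R)+\nu\,b(R)b(R)^{\dagger}=1\qquad\text{for all }R.
\label{fixed}
\end{equation}

If $\tau$ has angular momentum projection $m$, a rotation by $\varphi$ about the quantization axis gives $b=e^{im\varphi}a_{\tau}$. This is the kind of dependence on the internal angle used in Ref.~\cite{CPV}, and Eq.~(\ref{b}) extends it to all axes. For numerical amplitudes, Eq.~(\ref{fixed}) states that the modulus is fixed and only the phase is random, as in \textsc{lsed}. The constants $\mu,\nu$ leave the operator ordering open.

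We first draw the consequences of (i)--(iii), which do not involve the spin. The argument is an elementary form of the familiar fact that symmetric perturbations act within each symmetry type \cite{MG}. For distinct levels $[T_{\gamma\beta},T_{\beta\alpha}]=T_{\gamma\alpha}$, so by (iii) $W$ is invariant under every $T_{\beta\alpha}$ with $\beta\neq\alpha$. With $|\alpha\beta\rangle_{\pm}=|\alpha\beta\rangle\pm|\beta\alpha\rangle$ we have, again for distinct levels,
\begin{gather}
T_{\alpha\beta}|\alpha\beta\rangle_{+}=2|\alpha\alpha\rangle,\qquad
T_{\beta\alpha}|\alpha\alpha\rangle=|\alpha\beta\rangle_{+},\label{Tplus}\\
T_{\alpha\beta}|\alpha\beta\rangle_{-}=0,\qquad
T_{\gamma\alpha}|\alpha\beta\rangle_{-}=|\gamma\beta\rangle_{-}.\label{Tminus}
\end{gather}
By (\ref{W}), $W$ is the direct sum of its parts of definite configuration. By (\ref{pair}), the part belonging to $\alpha_{0},\beta_{0}$ is one-dimensional.

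Suppose that $W$ contains a vector that is not antisymmetric. It then contains either some $|\alpha\alpha\rangle$, or some $p|\alpha\beta\rangle_{+}+q|\alpha\beta\rangle_{-}$ with $p\neq0$. In the second case $T_{\alpha\beta}$ again produces $|\alpha\alpha\rangle$. Repeated use of (\ref{Tplus}) now puts all symmetric vectors in $W$. If $W$ contained anything else, it would contain some $|\alpha\beta\rangle_{-}$, and by (\ref{Tminus}) all such vectors. The part belonging to $\alpha_{0},\beta_{0}$ would then be two-dimensional, which is excluded. Hence $W$ is exactly the symmetric space, and (\ref{W}) gives
\begin{equation}
a_{\alpha}a_{\beta}=a_{\beta}a_{\alpha},\qquad a_{\alpha}^{2}\neq0,\qquad\text{for all }\alpha,\beta .
\label{S}
\end{equation}

The only other possibility is that every vector of $W$ is antisymmetric. Then (\ref{W}) gives
\begin{equation}
a_{\alpha}a_{\beta}=-a_{\beta}a_{\alpha},\qquad a_{\alpha}^{2}=0,\qquad\text{for all }\alpha,\beta .
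\label{A}
\end{equation}
In this case (\ref{pair}) and (\ref{Tminus}) show that $W$ contains every $|\alpha\beta\rangle_{-}$. It remains to decide between (\ref{S}) and (\ref{A}).

\section{Spin and symmetry of the multipartite state vector\label{main}}

Let $s$ be a half-integer, so that $b(-R)=-b(R)$. We shall use a special case of the Borsuk--Ulam theorem: there is no continuous complex function $h$ on $SU(2)$ with
\begin{equation}
|h(R)|=1,\qquad h(-R)=-h(R).
\label{odd}
\end{equation}
Indeed, $SU(2)$ is simply connected, so $h=e^{i\theta}$ with $\theta$ real and continuous. The difference $\theta(-R)-\theta(R)$ is an odd multiple of $\pi$, and is therefore a nonzero constant. But it changes sign under $R\rightarrow-R$, which is impossible.

We now assume (\ref{S}) and construct such a function $h$. This needs some care, since (\ref{S}) does not say that the amplitudes commute with their adjoints.

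Consider first $\mu>\nu$. Equation (\ref{fixed}) gives $\Vert b(R)\Vert^{2}\leq1/\mu$, and hence
\begin{equation}
b(R)^{\dagger}b(R)\geq(\mu-\nu)/\mu^{2}>0.
\label{below}
\end{equation}
Any finite commuting family of bounded operators has a joint approximate eigenvalue \cite{Bunce}. Thus there are numbers $z_{\beta}$ and unit vectors $x_{n}$ such that
\begin{equation}
\Vert(a_{\beta}-z_{\beta})x_{n}\Vert\rightarrow0
\label{approx}
\end{equation}
for all $\beta$ in the multiplet of $\tau$. The function $z(R)=\sum_{\beta}D_{\beta\tau}(R)^{\ast}z_{\beta}$ is continuous and odd, and $|z(R)|=\lim\Vert b(R)x_{n}\Vert>0$ by (\ref{below}). So $h=z/|z|$ satisfies (\ref{odd}), a contradiction. For $\nu>\mu$ the same argument applies to the adjoints.

Consider next $\mu=\nu$, and rescale the amplitudes so that $b^{\dagger}b+bb^{\dagger}=1$ for every $b=b(R)$. Then
\begin{equation}
b^{2}b^{\dagger}=b(1-b^{\dagger}b)=b-(1-b^{\dagger}b)b=b^{\dagger}b^{2},
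\label{central}
\end{equation}
so $b(R)^{2}$ is normal. By (\ref{S}) it commutes with every $b(R^{\prime})$. Fuglede's theorem \cite{Fuglede} states that a bounded operator commuting with a normal operator also commutes with its adjoint. It follows that $b(R)^{2}$ commutes with every $b(R^{\prime})^{\dagger}$ as well, and lies in the center of the $C^{\ast}$-algebra generated by the $b(R^{\prime})$.

According to (\ref{S}), $b(1)^{2}=a_{\tau}^{2}\neq0$. A nonzero element of a $C^{\ast}$-algebra remains nonzero in some irreducible representation \cite{Murphy}. We pass to such a representation, where Schur's lemma gives
\begin{equation}
b(R)^{2}=c(R)\,1,\qquad c(1)\neq0,
\end{equation}
with $c$ a continuous numerical function.

Let $\mathcal{S}$ be the set of rotations for which $b(R)$ is a numerical multiple $h(R)\,b(1)$ of $b(1)$. This set is closed and contains the identity, and on it (\ref{fixed}) forces $|h|=1$. To see that it is also open, take $R_{1}\in\mathcal{S}$. Then $c(R_{1})\neq0$, so $b(R_{1})$ is invertible. Near $R_{1}$ choose a continuous function $g$ with $g(R)^{2}=c(R)/c(R_{1})$ and $g(R_{1})=1$. Commutativity gives
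\begin{equation}
\big[b(R)-g(R)b(R_{1})\big]\big[b(R)+g(R)b(R_{1})\big]=c(R)-g(R)^{2}c(R_{1})=0.
\end{equation}
For $R$ near $R_{1}$ the second factor is close to $2b(R_{1})$ and is therefore invertible. The first factor must vanish, so $R\in\mathcal{S}$. Since $SU(2)$ is connected,
\begin{equation}
b(R)=h(R)\,b(1)\qquad\text{for all }R.
\label{h}
\end{equation}
The function $h(R)=b(R)b(1)^{-1}$ is continuous and satisfies (\ref{odd}), again a contradiction.

Alternative (\ref{S}) is thus impossible for every ordering, and (\ref{A}) holds. For a configuration of different levels $\alpha_{1},\dots,\alpha_{N}$, Eq.~(\ref{Psi}) becomes
\begin{equation}
\Psi_{C}=a_{\alpha_{1}}\cdots a_{\alpha_{N}}\otimes\sum_{\pi}\sgn(\pi)\,|\alpha_{\pi(1)}\dots\alpha_{\pi(N)}\rangle .
\label{Slater}
\end{equation}
If a level is repeated, its two amplitudes can be brought together in each term, and $\Psi_{C}=0$. We have proved our main result:

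\begin{quote}
\emph{For particles of any half-integer spin, premises (i)--(iv) imply that all amplitudes anticommute. For every $N$, each nonvanishing state of definite configuration is a Slater determinant, and no level can be occupied twice.}
\end{quote}

In particular $\lambda=-1$ for every pair of levels, which is the two-electron result of Ref.~\cite{CPV}. The ordering is determined too. Since $a_{\tau}^{2}=0$, neither $a_{\tau}$ nor its adjoint is bounded below, so (\ref{below}) and its counterpart for $\nu>\mu$ leave only $\mu=\nu$.

The premises are consistent. The Jordan--Wigner operators \cite{JW}, which obey (\ref{A}) and $a_{\alpha}a_{\beta}^{\dagger}+a_{\beta}^{\dagger}a_{\alpha}=\delta_{\alpha\beta}$, satisfy all four with $\mu=\nu=1$. For them every state (\ref{Slater}) is nonzero.

For integer $s$, on the other hand, the spin can combine with an orbital angular momentum $l=s$ to give a level $\tau$ of zero total angular momentum. Then $b(R)=a_{\tau}$, and independent random phases $a_{\alpha}$ satisfy (i)--(iv) and give symmetric states for every $N$. Therefore \emph{the premises admit symmetric states if and only if the spin is an integer.}

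Within the product form, none of the other three premises can be omitted. Without (ii), operators with $a_{\alpha}^{\dagger}a_{\beta}=\delta_{\alpha\beta}$ are allowed, with $\mu=1$ and $\nu=0$. Then $W$ contains both symmetry types, as in Greenberg's infinite statistics \cite{Greenberg}. Without (iii), one may take Jordan--Wigner operators within each multiplet and let different multiplets commute. If (iv) is imposed for only one orientation, independent random phases give symmetric states for any spin.

\section{Tolerance to deviations from fixed intensity\label{tolerance}}

Take for $\tau$ an electron level with $l=0$. Its multiplet is a doublet, with amplitudes $a_{1},a_{2}$, and $b(R)$ runs over the operators $b_{v}=v_{1}a_{1}+v_{2}a_{2}$ with $|v_{1}|^{2}+|v_{2}|^{2}=1$. For $\mu=\nu=1$, Eq.~(\ref{fixed}) is then equivalent to the vanishing of
\begin{equation}
E_{jk}=a_{j}a_{k}^{\dagger}+a_{k}^{\dagger}a_{j}-\delta_{jk},\qquad j,k=1,2.
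\end{equation}
Relations of this type, with no rule imposed on products $a_{j}a_{k}$, were studied by J{\o}rgensen, Schmitt and Werner \cite{JSW}, and the identity (\ref{central}) is familiar in that setting. They do not by themselves imply exclusion, as the example $a_{1}=\sigma_{x}/\sqrt{2}$, $a_{2}=\sigma_{y}/\sqrt{2}$ shows. One may still suspect that our result depends on an exact algebraic identity. We therefore replace (iv) by
\begin{equation}
1-\epsilon\leq b_{v}^{\dagger}b_{v}+b_{v}b_{v}^{\dagger}\leq1+\epsilon\qquad\text{for all unit }v,
\label{window}
\end{equation}
and show that $a_{1}$ and $a_{2}$ cannot commute when $\epsilon=1/4$.

Suppose they commute. A weak-$\ast$ limit point of the states defined by the vectors $x_{n}$ of (\ref{approx}) vanishes on $(a_{k}-z_{k})^{\dagger}(a_{k}-z_{k})$. Its Gelfand--Naimark--Segal representation \cite{Murphy} thus contains a unit vector $x$ with $a_{k}x=z_{k}x$. Commutativity and (\ref{window}) persist in this representation, and also under a unitary mixing of $a_{1}$ and $a_{2}$. We may therefore assume
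\begin{equation}
a_{1}x=zx,\qquad a_{2}x=0.
\end{equation}

Condition (\ref{window}) reads $\Vert\sum v_{j}v_{k}^{\ast}E_{jk}\Vert\leq\epsilon$, so $\Vert E_{11}\Vert,\Vert E_{22}\Vert\leq\epsilon$. Subtracting the two cases $v=(1,\pm1)/\sqrt{2}$ gives $\Vert E_{12}+E_{21}\Vert\leq2\epsilon$, and the cases $v=(1,\pm i)/\sqrt{2}$ give $\Vert E_{12}-E_{21}\Vert\leq2\epsilon$. Hence $\Vert E_{12}\Vert=\Vert E_{21}\Vert\leq2\epsilon$. The vectors $u_{k}=a_{k}^{\dagger}x$ satisfy
\begin{equation}
\begin{aligned}
a_{1}u_{1}&=x+E_{11}x-zu_{1}, & a_{1}u_{2}&=E_{12}x-zu_{2},\\
a_{2}u_{1}&=E_{21}x, & a_{2}u_{2}&=x+E_{22}x.
\end{aligned}
\label{au}
\end{equation}
Write $t=\Vert u_{1}\Vert$ and $r=\Vert u_{2}\Vert$. Scalar products of (\ref{au}) with $x$ give
\begin{equation}
1-\epsilon-|z|^{2}\leq t^{2}\leq1+\epsilon,\qquad1-\epsilon\leq r^{2}\leq1+\epsilon .
\label{tr}
\end{equation}

We use commutativity twice. First, $\langle x,a_{1}a_{2}u_{2}\rangle=\langle x,a_{2}a_{1}u_{2}\rangle$ becomes, by (\ref{au}) and $\langle u_{1},x\rangle=z$,
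\begin{equation}
z(1+r^{2})=\langle u_{2},E_{12}x\rangle-\langle u_{1},E_{22}x\rangle .
\end{equation}
Consequently
\begin{equation}
|z|\leq\epsilon\,\frac{2r+t}{1+r^{2}}\leq\epsilon\Big(1+\frac{\sqrt{1+\epsilon}}{2-\epsilon}\Big).
\label{z}
\end{equation}

Second, $a_{1}^{\dagger}u_{2}$ and $a_{2}^{\dagger}u_{1}$ are the same vector $y$. Its squared norm is therefore
\begin{align}
\Vert y\Vert^{2}&=\langle u_{2},a_{1}a_{2}^{\dagger}u_{1}\rangle
=\langle u_{2},E_{12}u_{1}\rangle-\langle a_{2}u_{2},a_{1}u_{1}\rangle\nonumber\\
&=\langle u_{2},E_{12}u_{1}\rangle-\langle x+E_{22}x,x+E_{11}x\rangle+|z|^{2}+z\langle E_{22}x,u_{1}\rangle .
\end{align}
The real part of $\langle x+E_{22}x,x+E_{11}x\rangle$ equals
\begin{equation}
\Vert x+\tfrac{1}{2}(E_{11}+E_{22})x\Vert^{2}-\Vert\tfrac{1}{2}(E_{11}-E_{22})x\Vert^{2}\geq1-2\epsilon ,
\end{equation}
so that
\begin{equation}
\Vert y\Vert^{2}\leq\epsilon(2r+|z|)t+|z|^{2}-(1-2\epsilon).
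\label{upper}
\end{equation}
Using only $y=a_{2}^{\dagger}u_{1}$, we also have
\begin{equation}
\Vert y\Vert^{2}=t^{2}+\langle u_{1},E_{22}u_{1}\rangle-\Vert a_{2}u_{1}\Vert^{2}\geq(1-\epsilon)t^{2}-4\epsilon^{2}.
\label{lower}
\end{equation}
Equations (\ref{upper}) and (\ref{lower}) together require
\begin{equation}
1-2\epsilon-4\epsilon^{2}\leq|z|^{2}+\epsilon(2r+|z|)t-(1-\epsilon)t^{2}.
\label{last}
\end{equation}

For $\epsilon=1/4$ the left side is $0.25$. Equations (\ref{z}) and (\ref{tr}) give $|z|<0.41$, $t>0.76$ and $\epsilon(2r+|z|)<0.662$. The function $0.662\,t-0.75\,t^{2}$ is below $0.07$ at $t=0.76$ and decreases thereafter. The right side of (\ref{last}) is thus smaller than $0.1681+0.07<0.25$, a contradiction.

This rules out (\ref{S}), and (\ref{A}) follows as before. Hence \emph{for electrons, premises (i)--(iii) give exact antisymmetry for all $N$ whenever the intensity of one spin doublet stays within $25\%$ of a constant, in the sense of (\ref{window}).}

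We do not claim that $1/4$ is optimal, but it cannot be raised to $1/\sqrt{2}$. The commuting $2\times2$ matrices $a_{1}=1/\sqrt{2}$ and $a_{2}=(\sigma_{x}-i\sigma_{y})/2$ give an intensity that differs from unity by $\sqrt{2}|v_{1}v_{2}|\leq1/\sqrt{2}$ in norm. Assigning the invertible matrices $(a_{1}\pm a_{2})/\sqrt{2}$ to the doublet, and the identity to all other levels, satisfies (i)--(iii) with symmetric states.

\section{Final discussion}

The change of sign of a spinor under a full turn is decisive both in Ref.~\cite{CPV} and here, but it acts differently. There it is attached to the exchange by a prescription. Here it prevents commuting amplitudes from keeping a fixed intensity in all orientations while allowing double occupancy. Transitions then carry the exclusion from one level to all the others, and the product form carries it from two particles to any number.

The results also revise the antiphase picture. The numerical phases of three electrons cannot all be opposite in pairs, whereas any number of operators can anticommute in pairs. The chain rule changes accordingly. In the Jordan--Wigner solution the counterpart of $e^{i\zeta_{\alpha\beta}}$ is $a_{\alpha\beta}=a_{\alpha}^{\dagger}a_{\beta}$, and for distinct levels $a_{\alpha\beta}a_{\beta\gamma}=a_{\alpha\gamma}(1-a_{\beta}^{\dagger}a_{\beta})$. The rule holds when the intermediate level is vacant, and the product vanishes when it is occupied.

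Two limitations remain. First, we have not derived premises (i)--(iv) from the equations of motion of charges in the \textsc{zpf}. Indeed, Section~\ref{reach} shows that classical field phases cannot supply the required amplitudes. An account of the Pauli principle within \textsc{lsed} must therefore produce noncommuting amplitudes or depart from the form (\ref{Phi}).

Second, the premises permit symmetric states for integer spin but do not impose them, since the Jordan--Wigner solution exists for every spin. Fixed intensity is moreover a strong condition for bosons. The arguments of Section~\ref{main} exclude it at any level with projection $m\neq0$, because $h$ would then wind around the circle along the contractible loop of rotations by $0\leq\varphi\leq4\pi$. Integer spin provides rotationally invariant levels at which the condition can be met. Half-integer spin provides none, and a single level of fixed intensity then suffices to make the particles fermions.

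\end{document}
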